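\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{mainlemma}[equation]{Main Lemma}
\newtheorem*{maintheorem}{Main Theorem}

\renewcommand{\phi}{\varphi}
\newcommand{\const}{\operatorname{const}}
\newcommand{\Const}{\operatorname{Const}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Random complex zeroes:\\ a short way to the perturbed lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
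We give a short proof of the theorem of Sodin and Tsirelson that the
zeroes of the Gaussian entire function are a shift-invariant
perturbation of a lattice, with subgaussian displacements. The marriage
condition is verified by comparing the smoothed logarithm of the
modulus of the function with an envelope of tangent planes.
\end{abstract}

\section*{Introduction}

Let $\zeta_0,\zeta_1,\dots$ be independent complex random variables
with the density $\pi^{-1}e^{-|w|^2}$, and let
\begin{equation}\label{psi}
\psi(z)=\sum_{k=0}^\infty \zeta_k\frac{z^k}{\sqrt{k!}}\,.
\end{equation}
The zero set of this entire function is called the flat CAZP (chaotic
analytic zero points). It is stationary and has, on average, one point
per cell of the lattice $\La=\sqrt\pi\,\Z^2\subset\C$.

\subsubsection*{Main result}

Our subject is the following theorem of Sodin and Tsirelson \cite{ST2}.
We index the displacements by the lattice points, so that their
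$\xi_{k,l}$ is our $\xi_a$ with $a=\sqrt\pi(k+li)$.

\begin{maintheorem}
On the space $\C^\La$ of arrays $(\xi_a)_{a\in\La}$ there is a Borel
probability measure $P$, invariant under the lattice shifts, for which

\noindent\textup{(a)} the set $\{a+\xi_a\colon a\in\La\}$ has the
distribution of the flat CAZP;

\noindent\textup{(b)} $\Ex\exp\bigl(\eps|\xi_0|^2\bigr)<\infty$ for
some $\eps>0$.
\end{maintheorem}

The complete proof occupies Sections 1--3. It gives $\eps=1/18$, and
gives (a) in the form of an equality in law of counting measures. Apart
from the elementary properties of convex and subharmonic functions and
of weak convergence, it uses only the finite marriage theorem
\cite{Hall}.

Section 4 is a supplement and plays no part in that proof. There the
same argument, combined with an estimate from \cite{NSV}, replaces
$|\xi_0|^2$ in (b) by $|\xi_0|^4$, which is the best possible power.

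\subsubsection*{Earlier work}

The proof in \cite{ST2} starts from the potential
\begin{equation}\label{phi}
\phi(z)=\log|\psi(z)|-\tfrac12|z|^2,\qquad \De\phi=2\pi n_\psi-2m\,,
\end{equation}
where $n_\psi$ counts the zeroes and $m$ is the Lebesgue measure. (The
potential of \cite{ST2} is half of ours.) Since $\phi$ remains unbounded
after smoothing, the authors build a random metric adapted to it, and
a Whitney-type partition of unity for this metric. These provide test
functions for two marriage inequalities. The infinite marriage lemma,
the Cantor--Bernstein theorem, a measurable selection theorem and the
Markov--Kakutani theorem complete the proof.

For \emph{bounded} potentials a shorter argument, based on a lemma of
Laczkovich, is given in \cite{STv}. The passage to the unbounded
potential \eqref{phi} is still made through the random metric in the
survey \cite[Sect.~2.1]{NS}, which also reports that the method can be
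pushed to the tail $\exp(-cr^4/\log r)$. Nazarov, Sodin and Volberg
\cite{NSV} construct an explicit transportation by the gradient flow of
$\phi$, at the cost of a much longer analysis. General transport bounds
for hyperuniform processes give a finite second moment of $\xi_0$, see
\cite[Sect.~4.3]{BDG}.

We keep from \cite{ST2} the use of the marriage theorem, of a smoothed
potential with a slowly varying majorant, and of an exponential moment
of $\phi$. One marriage inequality is enough, because an invariant
injection between processes of equal intensity is onto. This mass
transport argument, preceded by averaging over shifts, is used in the
same way by Elboim, Spinka and Yakir \cite[Sect.~2.4]{ESY}.
Lemma~\ref{comparison} is the classical comparison principle (see
\cite{BT} for several variables), and the use of tangent planes goes
back to Alexandrov's maximum principle. What we believe to be new is the
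proof of the marriage inequality by these means. It needs neither a
random metric nor a partition of unity.

\subsubsection*{The reader's guide}

Suppose first that $u$ is a smooth subharmonic function with
$\bigl|u-\frac12|z|^2\bigr|<K$ for a constant $K$. Given a bounded open
set $V$, take the upper envelope of the planes tangent to the paraboloid
$\frac12|z|^2+K$ at the points of $V$:
\[
v(z)=\tfrac12|z|^2+K-\tfrac12\dist(z,V)^2 .
\]
This function is convex, and $\De v=2$ in $V$. The set $\{u<v\}$
contains $V$ and lies within distance $2\sqrt K$ of it. By the
comparison principle, $\De u$ has at least as much mass there as
$\De v$. Thus the $2\sqrt K$-neighborhood of $V$ carries $\De u$-mass at
least $2m(V)$, which is a marriage inequality.

For the random potential we replace $K$ by a function $L$, given by one
explicit formula (Sect.~1). It is Lipschitz, and $\frac12|z|^2+L$ is
still uniformly convex, so the argument goes through with
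$\sqrt{L}$ in place of $\sqrt K$ (Sect.~2). The expectation of $e^L$ is
finite by Fubini's theorem, and this is the subgaussian bound
(Sect.~3).

\subsubsection*{Convention}

We identify $\C$ with $\R^2$. The open disc with center $z$ and radius
$r$ is $B(z;r)$, and $E_{+r}=\{z\colon\dist(z,E)<r\}$; all distances are
Euclidean. The square $Q=[-\frac{\sqrt\pi}2,\frac{\sqrt\pi}2)^2$ is a
cell of $\La$; it has area $\pi$ and lies in $B(0;2)$. Zeroes are counted
with multiplicity. For a subharmonic function $u$ we regard $\De u$ as a
positive measure. The symbols $\Const$ and $\const$ stand for positive
numerical constants that may vary from line to line.

\section{A majorant of the potential}

Fix a smooth radial function $\chi\colon\C\to[0,1]$ with compact support
in $B(0;1)$ and $\int\chi\,dm=1$. Put
\[
g(z)=\sqrt{4+|z|^2}\,,\qquad \kappa=e^{3-g}.
\]
Then $\kappa$ is integrable. Also $\chi<\kappa$ everywhere, since $g<3$
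in the unit disc.

\begin{lemma}\label{majorant}
Let $\eta$ be a locally integrable real function with
$\int e^\eta\kappa\,dm<\infty$. Then $L=\log(e^\eta*\kappa)$ is a
$C^2$-function, and

\noindent\textup{(a)} $\eta*\chi<L$;

\noindent\textup{(b)} $|\nabla L|\le1$;

\noindent\textup{(c)} $L(z)+\frac14|z|^2$ is convex.
\end{lemma}

\begin{proof}
We have $|\nabla g|\le1$, and the eigenvalues $1/g$ and $4/g^3$ of the
Hessian of $g$ lie in $(0,\frac12]$. Hence
$\kappa(z-w)\le e^{|z|}\kappa(w)$, $|\nabla\kappa|\le\kappa$, and the
second derivatives of $\kappa$ are $O(\kappa)$. So we may differentiate
$e^L=e^\eta*\kappa$ twice under the integral sign, and
$|\nabla e^L|\le e^L$, which is (b). Jensen's inequality gives
$e^{\eta*\chi}\le e^\eta*\chi<e^\eta*\kappa$, which is (a). Finally,
\[
L(z)+\tfrac14|z|^2
=\log\int\exp\bigl(\eta(w)+3+\tfrac14|z|^2-g(z-w)\bigr)\,dm(w)\,.
\]
The exponent is convex in $z$ for each $w$, so (c) follows from
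H\"older's inequality.
\end{proof}

\section{Counting zeroes by tangent planes}

This section is deterministic.

\begin{lemma}\label{comparison}
Let $u,v$ be continuous subharmonic functions on $\C$, and let $G$ be a
bounded open set such that $u\le v$ in $G$ and $u=v$ on $\pd G$. Then
$\De v(G)\le\De u(\overline G)$.
\end{lemma}

\begin{proof}
Let $h=v$ in $G$ and $h=u$ elsewhere. Then $h$ is continuous and
$h\ge u$. It inherits the local sub-mean-value inequality from $v$ at
the points of $G$, and from $u$ at all other points; so it is
subharmonic. Since $h-u$ vanishes outside $G$, the measure
$\De h-\De u$ is carried by $\overline G$ and has total mass zero (test
it against a cutoff function equal to $1$ near $\overline G$). Therefore
$\De u(\overline G)=\De h(\overline G)\ge\De h(G)=\De v(G)$.
\end{proof}

\begin{lemma}\label{area}
Let $q$ be a convex $C^2$-function with $|\nabla q(z)-z|\le1$ for all
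$z$. Let $A\subset\La$ be finite, and $V=A_{+3}$. Then
$\De q(V)\ge2\pi\,\#A$.
\end{lemma}

\begin{proof}
The set $U=A+Q\subset A_{+2}$ has area $\pi\,\#A$. Denote by
$U_y,V_y\subset\R$ the sections of $U,V$ at height $y$. The map
$x\mapsto\pd_xq(x+iy)$ is continuous, non-decreasing, and moves each
point by at most $1$. Hence it maps $\R$ onto $\R$, and the image of
$V_y$ covers $U_y$. So $\int_{V_y}\pd_x^2q\,dx$ is at least the length
of $U_y$. Integrating over $y$ we get $\int_V\pd_x^2q\,dm\ge m(U)$, and
likewise $\int_V\pd_y^2q\,dm\ge m(U)$.
\end{proof}

\begin{mainlemma}\label{main}
Let $\psi\not\equiv0$ be an entire function whose potential \eqref{phi}
satisfies $\int e^{|\phi|}\kappa\,dm<\infty$. Put
\begin{equation}\label{LR}
L=\log\bigl(e^{|\phi|}*\kappa\bigr),\qquad R=15+3\sqrt L\,.
\end{equation}
Then
\begin{equation}\label{hall}
n_\psi\Bigl(\,\bigcup_{a\in A}B\bigl(a;R(a)\bigr)\Bigr)\ge\#A
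\qquad\text{for every finite }A\subset\La\,.
\end{equation}
\end{mainlemma}

\begin{proof}
By Lemma \ref{majorant}(a), $|\phi*\chi|<L$; in particular $L>0$. Set
\[
u=\tfrac12|z|^2+\phi*\chi\,,\qquad q=\tfrac12|z|^2+L\,.
\]
Then $u<q$, the function $u$ is smooth, and $\De u=2\pi\,n_\psi*\chi\ge0$
by \eqref{phi}. Let $A\ne\emptyset$ and $V=A_{+3}$.

\smallskip
\emph{Step 1: the envelope.} By Lemma \ref{majorant}(c),
$q-\frac14|z|^2$ is convex. So the tangent planes
$\ell_b(z)=q(b)+\langle\nabla q(b),z-b\rangle$ satisfy
$\ell_b(z)\le q(z)-\frac14|z-b|^2$. Their envelope
$v=\sup_{b\in V}\ell_b$ is a finite convex function, hence continuous
and subharmonic, and
\[
v=q\ \text{ in }V,\qquad v\le q-\tfrac14\dist(\cdot,V)^2\ \text{ in }\C\,.
\]
Thus the open set $G=\{u<v\}$ contains $V$, and
\begin{equation}\label{near}
\tfrac14\dist(z,V)^2<L(z)-(\phi*\chi)(z)\qquad\text{for }z\in G\,.
\end{equation}

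\emph{Step 2: $G$ stays near $A$.} Take $z\in G$, a point $a\in A$
nearest to $z$, and $d=|z-a|$. If $d>3$, then \eqref{near} and Lemma
\ref{majorant}(b) give
\[
(d-3)^2<8L(z)\le8L(a)+8d\,,\quad\text{that is,}\quad (d-7)^2<40+8L(a)\,.
\]
In all cases, $d<14+3\sqrt{L(a)}=R(a)-1$. Hence $G$ is bounded, and
$G_{+1}$ is contained in the union of the discs in \eqref{hall}.

\smallskip
\emph{Step 3: the count.} We have $u=v$ on $\pd G$ by continuity, and
$|\nabla q-z|=|\nabla L|\le1$. By Lemmas \ref{area} and
\ref{comparison},
\[
2\pi\,\#A\le\De q(V)=\De v(V)\le\De v(G)\le\De u(\overline G)
\le2\pi\,n_\psi(G_{+1})\,.
\]
The last inequality holds since $\chi$ is a probability density
supported in the unit disc.
\end{proof}

\section{From the marriage condition to a stationary lattice}

Now $\psi$ is the random function \eqref{psi}. For each $b\in\C$ the
Gaussian function $\psi(z+b)\exp\bigl(-z\bar b-\frac12|b|^2\bigr)$ has
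the same covariance $e^{z\bar w}$ as $\psi$, and its potential is
$\phi(z+b)$. Thus $\phi$ and $n_\psi$ are stationary, and each $\phi(z)$
is distributed as $\log|\zeta_0|$. In particular,
\begin{equation}\label{moment}
\Ex e^{|\phi(z)|}\le\Ex\bigl(|\zeta_0|+|\zeta_0|^{-1}\bigr)<\infty\,.
\end{equation}
Since $\Ex\phi$ is a finite constant, \eqref{phi} gives
$\Ex n_\psi=m/\pi$.

\begin{lemma}\label{stationary}
Let $R(a)\ge0$, $a\in\La$, be random variables for which \eqref{hall}
holds almost surely. Suppose that
$\Ex\exp\bigl(\eps R(a)^p\bigr)\le C<\infty$ for all $a$, where
$\eps,p>0$. Then there is a shift-invariant probability measure on
$\C^\La$ under which $\sum_a\delta_{a+\xi_a}$ is distributed as
$n_\psi$, and $\Ex\exp\bigl(\eps|\xi_0|^p\bigr)\le C$.
\end{lemma}

\begin{proof}
Consider pairs $(\nu,\xi)$, where $\nu$ is a locally finite measure on
$\C$ and $\xi\in\C^\La$. With the vague and the product topologies they
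form a Polish space. The lattice acts on it by the continuous maps
$T_b(\nu,\xi)=\bigl(\nu(\cdot+b),(\xi_{a+b})_a\bigr)$. For a finite
$A\subset\La$, the set
\[
F_A=\Bigl\{(\nu,\xi)\colon\sum_{a\in A}\delta_{a+\xi_a}\le\nu\Bigr\}
\]
is closed, and $T_bF_{A+b}=F_A$.

Let $\La_N=\La\cap[-N,N]^2$. By \eqref{hall} and the marriage theorem,
we can assign to the points $a\in\La_N$ distinct zeroes
$a+\xi^N_a\in B(a;R(a))$. To do it measurably, number the zeroes by
modulus and then by argument, and take the lexicographically first
admissible assignment. Put $\xi^N_a=0$ for $a\notin\La_N$. Let $P_N$ be
the law of $T_b(n_\psi,\xi^N)$, where $b$ is uniform in $\La_N$ and
independent of all the rest. Then

\smallskip
\noindent(i) under $P_N$, the measure $\nu$ is distributed as $n_\psi$;

\noindent(ii) under $P_N$, $\Ex\exp\bigl(\eps|\xi_a|^p\bigr)\le C$ for
every $a$;

\noindent(iii) $P_N(F_A)\ge\Prob(A+b\subset\La_N)\to1$ for every finite
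$A$;

\noindent(iv) for every $c\in\La$, the total variation of $T_cP_N-P_N$
is at most $\#\bigl((\La_N+c)\,\triangle\,\La_N\bigr)/\#\La_N\to0$.

\smallskip
By (i) and (ii) the sequence $P_N$ is tight. A subsequential weak limit
$P_\infty$ again satisfies (i) and (ii), gives probability $1$ to each
closed set $F_A$ by (iii), and is invariant by (iv). So,
$P_\infty$-almost surely, $\mu:=\sum_{a\in\La}\delta_{a+\xi_a}\le\nu$.
By invariance, for every $c\in\La$,
\[
\Ex\mu(c+Q)=\sum_{a\in\La}P_\infty(\xi_0\in c-a+Q)=1=\Ex\nu(c+Q)\,.
\]
Hence $\mu=\nu$ almost surely, and the law of $\xi$ under $P_\infty$ is
the required measure.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Define $L$ and $R$ by \eqref{LR}. By Fubini's theorem and
\eqref{moment},
\[
\Ex e^{L(a)}=\Ex e^{|\phi(0)|}\int\kappa\,dm=\Const\,.
\]
In particular $L(0)<\infty$ almost surely, so Main Lemma \ref{main}
gives \eqref{hall}. Since $R^2\le450+18L$, we have
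$\Ex\exp\bigl(R(a)^2/18\bigr)\le\Const$. Apply Lemma \ref{stationary}
with $p=2$ and $\eps=1/18$.
\end{proof}

\section{Supplement: the optimal tail}

The disc $B(0;r)$, $r\ge1$, is free of zeroes with probability at least
$\exp(-\Const\cdot r^4)$ \cite{ST3}, and on this event $|\xi_0|\ge r$.
Whether a matching can attain this rate was asked in
\cite[Sect.~2.1]{NS} and again in \cite{ESY}. The answer is positive.

\begin{theorem}\label{optimal}
The measure $P$ in the Main Theorem can be chosen so that
$\Ex\exp\bigl(\eps|\xi_0|^4\bigr)<\infty$ for some $\eps>0$.
\end{theorem}

We quote one result, \cite[Theorem~4.3]{NSV} (in the arXiv numbering):
\emph{given $\beta>0$, if $\rho$ is large enough and
$\log^2\rho\le M\le\rho^2$, then the probability that $B(0;\rho^4)$
contains a curve of diameter at least $\beta\rho$ on which $\phi<-M$ is
at most $\exp\bigl(-c(\beta)\rho M^{3/2}\bigr)$, where $c(\beta)>0$.}

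\begin{proof}
Let $\tilde L=\log(e^\phi*\kappa)\le L$. The ratio
$e^{\tilde L(a)}/\int\kappa\,dm$ is an average of the variables
$e^{\phi(w)}$, each distributed as $|\zeta_0|$. As
$\Ex e^{|\zeta_0|^2/2}=2$, Jensen's and Markov's inequalities give
$\Prob\bigl(\tilde L(a)>j\bigr)\le2\exp(-\const\cdot e^{2j})$.

Call an integer $j\ge1000$ \emph{bad} for $a\in\La$ if $\tilde L(a)>j$,
or if $B(a;2j)$ contains a curve of diameter at least $j/2$ on which
$\phi<-j^2/100$. By stationarity and the quoted result (with $\rho=j$,
$M=j^2/100$, $\beta=\frac12$), this has probability at most
$\Const\cdot\exp(-\const\cdot j^4)$. Therefore the variables
\[
\tilde R(a)=2+\sup\bigl(\{1000\}\cup\{j\colon j\text{ is bad for }a\}\bigr)
\]
satisfy $\Ex\exp\bigl(\const\cdot\tilde R(a)^4\bigr)\le\Const$. By Lemma
\ref{stationary}, it remains to prove \eqref{hall} for $\tilde R$.

Repeat Step 1 of the proof of Main Lemma \ref{main} with
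$q=\frac12|z|^2+\tilde L$, using Lemma \ref{majorant} for $\eta=\phi$.
We get an open set $G\supset V$ on which \eqref{near} holds with
$\tilde L$ in place of $L$. It is bounded by Step 2, since
$\tilde L\le L$. Let $H$ be the union of those components of $G$ that
meet $V$. Then $V\subset H$ and $\pd H\subset\pd G$, so Step 3 applies to
$H$ and gives $n_\psi(H_{+1})\ge\#A$.

Take $z\in H$, a point $a\in A$ nearest to $z$, and $d=|z-a|$. We have to
show that $d<\tilde R(a)-1$. For this it suffices to check that
$j=\lfloor d\rfloor$ is bad for $a$ whenever $d\ge1000$. We may assume
$\tilde L(a)\le j$. Join $z$ to $V$ by a curve in $H$, and stop the curve
when it first reaches distance $d/2$ from $z$. The resulting arc has
diameter at least $j/2$ and lies in $B(a;2j)$. Its points $w$ satisfy
$\dist(w,V)\ge d/2-3\ge j/4$ and $\tilde L(w)\le3j$. Further,
$\phi\le\phi*\chi+\frac12$, because $\log|\psi|$ is subharmonic and
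$\chi$ is radial and supported in the unit disc. So \eqref{near} gives,
on the arc,
\[
\phi(w)<\frac12+3j-\frac{j^2}{64}<-\frac{j^2}{100}\,.
\]
Thus $j$ is bad for $a$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} {\sc E. Bedford and B. A. Taylor},
A new capacity for plurisubharmonic functions,
Acta Math. \textbf{149} (1982), 1--40.

\bibitem{BDG} {\sc R. Butez, S. Dallaporta and D. Garc\'ia-Zelada},
On the Wasserstein distance between a hyperuniform point process and its
mean. \texttt{arXiv:2404.09549}

\bibitem{ESY} {\sc D. Elboim, Y. Spinka and O. Yakir},
Optimal matchings of randomly perturbed lattices.
\texttt{arXiv:2506.16873}

\bibitem{Hall} {\sc P. Hall},
On representatives of subsets,
J. London Math. Soc. \textbf{10} (1935), 26--30.

\bibitem{NS} {\sc F. Nazarov and M. Sodin},
Random complex zeroes and random nodal lines,
Proceedings of the International Congress of Mathematicians, Hyderabad,
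2010. \texttt{arXiv:1003.4237}

\bibitem{NSV} {\sc F. Nazarov, M. Sodin and A. Volberg},
Transportation to random zeroes by the gradient flow,
Geom. Funct. Anal. \textbf{17} (2007), 887--935.
\texttt{arXiv:math/0510654}

\bibitem{ST2} {\sc M. Sodin and B. Tsirelson},
Random complex zeroes, II. Perturbed lattice,
Israel J. Math. \textbf{152} (2006), 105--124.
\texttt{arXiv:math/0309449}

\bibitem{ST3} {\sc M. Sodin and B. Tsirelson},
Random complex zeroes, III. Decay of the hole probability,
Israel J. Math. \textbf{147} (2005), 371--379.
\texttt{arXiv:math/0312258}

\bibitem{STv} {\sc M. Sodin and B. Tsirelson},
Uniformly spread measures and vector fields.
\texttt{arXiv:0801.2505}

\end{thebibliography}

\end{document}
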